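# Interacting single file on a substrate: From the inertial dynamics to the fractional Langevin equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the fractional Langevin equation of a tagged particle in a single file that has inertia, interactions between neighbors, and a periodic, quasiperiodic or random substrate. We first prove that the density fluctuations converge to the solution of a diffusion-noise equation. We then prove that the tagged particle converges to a fractional Brownian motion of Hurst index 1/4. Both results hold at every density, temperature and damping, for almost every substrate. The effective damping is given by a Green–Kubo formula and lies between two explicit equilibrium averages.

## 1. Introduction

Particles that cannot overtake one another diffuse anomalously. For Brownian points of density $\bar\rho$ and diffusion coefficient $D_0$, a tagged particle obeys at long times [1]

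$$\langle[x_0(t)-x_0(0)]^2\rangle\simeq\frac{2}{\bar\rho}\sqrt{\frac{D_0t}{\pi}}.\tag{1}$$

Taloni and Marchesoni [2] present two routes to a fractional Langevin equation (FLE) for this particle. Harmonization [3] replaces the file by a chain of springs. The diffusion-noise approach [4,5] starts from a linear stochastic equation for the density. In Ref. [2] both routes involve a linearization, and both concern an overdamped file on a flat line. That paper leaves open whether an FLE exists, and whether harmonization applies, when the file lies on a substrate.

The closest results fall into three groups.

* *Hard cores only.* The file is then a relabeled system of independent particles, for which limit theorems are classical [1,6]. Sorkin and Dean [7] showed that on a periodic substrate the overdamped file obeys Eq. (1) with the Lifson–Jackson coefficient [8], as simulations had indicated [9]. They name direct interactions and random potentials as open cases.

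* *Gradient systems.* Without a substrate the internal forces sum to zero. Density fluctuations are then known for overdamped [10] and inertial [11] particles, and Kollmann [12] found the amplitude in Eq. (1). Fractional Brownian limits are proved for symmetric exclusion [13], including a disordered version that retains a gradient structure [14].

* *Non-gradient systems.* A substrate combined with interactions destroys this structure. The tagged-particle variance is known if fluctuating hydrodynamics is assumed [15]. Rigorous hydrodynamics is available for lattice gases [16], also with site disorder [17]. Density fluctuations are known for elliptic diffusions with a Poisson equilibrium [18]. These proofs use reversibility and spectral gap estimates. An inertial file is not reversible, and its noise acts only on the velocities.

Here we treat inertia, interactions and substrate together. To our knowledge this is the first derivation of the diffusion-noise equation and of the FLE for an interacting file on a substrate, even in the overdamped case.

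Several tools are borrowed. We use forward and backward martingales [19], a second-derivative estimate from hypocoercivity theory [20], convex combinations of correctors [21], and the ramp approximation of the current [22]. Localization by spatial conditional expectations comes from Refs. [23]. The main new step is to show that this localization almost commutes with the inertial dynamics, and to extract Fick's law from it.

### 1.1. The file and its substrate

We set the mass and $k_BT$ to one. Point particles move in a box $\Lambda$ with reflecting walls and collide elastically, so that $x_n\le x_{n+1}$. Between collisions

$$\ddot x_n=-\gamma\dot x_n-\partial_nH+\eta_n,\qquad\langle\eta_n(t)\eta_m(t')\rangle=2\gamma\delta_{nm}\delta(t-t'),\tag{2}$$

where $\gamma>0$ and

$$H=\sum_nU(x_n)+\sum_{k=1}^p\sum_nV_k(x_{n+k}-x_n).\tag{3}$$

* *Substrate.* $U=U^\omega$ is a stationary ergodic random function of class $C^2$. The functions $U$, $U'$ and $U''$ are bounded by a nonrandom constant of any size. Periodic and quasiperiodic potentials are included through a random phase. The average over $\omega$ is written $\mathbb E$.

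* *Particle interaction.* Each particle interacts with a fixed number $p$ of neighbors on either side. The $V_k\in C^2[0,\infty)$ vanish beyond a range $R$. No sign, convexity or smallness is assumed.

* *Equilibrium.* The file starts from the grand canonical measure $\mu_\Lambda\propto e^{-H-\sum v_n^2/2}$, with the chemical potential absorbed in $U$. Its infinite-volume limit is $\mu$. Brackets denote thermal averages at fixed $\omega$.

For a configuration $\mathbf x$, let $W(y,\mathbf x)=H(\mathbf x\cup y)-H(\mathbf x)$ be the energy needed to insert a particle at $y$. Under $\mu$, the density profile, its mean and the static compressibility are

$$\rho(y)=\langle e^{-W(y,\cdot)}\rangle,\qquad\bar\rho=\mathbb E\rho(0),\qquad\chi=\lim_{\ell\to\infty}\ell^{-1}\operatorname{Var}N_{[0,\ell]},\tag{4}$$

where $N_I$ counts the particles in $I$. The variance is taken at fixed substrate, so it excludes the frozen density modulations.

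## 2. Effective Langevin equation on a substrate

We observe the file over times of order $\varepsilon^{-2}$, in any boxes $\Lambda=[-L_-,L_+]$ with $\varepsilon L_\pm\to\infty$. The tagged particle $x_0$ is the one that starts immediately to the left of the origin. For $\phi\in C_c^\infty(\mathbb R)$, the density fluctuation is

$$Y^\varepsilon_t(\phi)=\sqrt\varepsilon\Big[\sum_n\phi\big(\varepsilon x_n(t/\varepsilon^2)\big)-\int\phi(\varepsilon y)\rho(y)\,dy\Big].$$

**Theorem.** *The constant $\chi$ is nonrandom and positive. There is a nonrandom $\sigma\in(0,\infty)$ such that the following holds as $\varepsilon\to0$, for almost every substrate and for every phase of a periodic one.*

*(i) For any finite set of test functions, $Y^\varepsilon$ converges in law, uniformly on bounded time intervals, to the stationary Gaussian solution of*

$$\partial_tY=D\,\partial_X^2Y-\partial_X\zeta,\qquad\langle\zeta(X,t)\zeta(X',t')\rangle=2\sigma\,\delta(X-X')\delta(t-t').\tag{5}$$

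*Here $D=\sigma/\chi$, and $Y_0$ is white noise of intensity $\chi$.*

*(ii) The path $\sqrt\varepsilon\,[x_0(t/\varepsilon^2)-x_0(0)]$ converges in the same sense to a fractional Brownian motion of Hurst index $1/4$. All moments converge. In particular,*

$$\langle[x_0(t)-x_0(0)]^2\rangle\simeq\frac{2}{\bar\rho^{\,2}}\sqrt{\frac{\chi\sigma t}{\pi}}.\tag{6}$$

*(iii) For any nonzero test function,*

$$\sigma=\lim_{t\to\infty}\lim_{\varepsilon\to0}\frac{\varepsilon}{2t\int\phi^2}\Big\langle\Big[\int_0^t\sum_n\phi(\varepsilon x_n)v_n\,ds\Big]^2\Big\rangle,\tag{7}$$

*where the inner limit may be either the upper or the lower limit. Moreover,*

$$\gamma\,\mathbb E\frac1{\rho(0)}\;\le\;\frac1\sigma\;\le\;\mathbb E\Big\langle e^{W}\Big(\gamma+\frac{|\nabla W|^2}{\gamma}\Big)\Big\rangle.\tag{8}$$

*Here $W=W(0,\mathbf x)$, and the gradient acts on the inserted particle and on all the others. If $U$ is constant, then $\sigma=\bar\rho/\gamma$.*

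The limit in (ii) solves the FLE

$$2\sqrt{\gamma_e\kappa_e}\,\frac{d^{1/2}x}{dt^{1/2}}=\xi(t),\qquad\langle\xi(t)\xi(t')\rangle=2\sqrt{\frac{\gamma_e\kappa_e}{\pi|t-t'|}},\tag{9}$$

with a Caputo derivative, centered Gaussian noise, and

$$\gamma_e=\bar\rho/\sigma,\qquad\kappa_e=\bar\rho^{\,3}/\chi.\tag{10}$$

Indeed, solving Eq. (9) by Laplace transform with $x(0)=0$ gives

$$\langle\tilde x(s)\tilde x(s')\rangle=\frac{\sqrt s+\sqrt{s'}}{2\sqrt{\gamma_e\kappa_e}\;ss'(s+s')}.$$

This is the transform of $(\pi\gamma_e\kappa_e)^{-1/2}(\sqrt t+\sqrt{t'}-\sqrt{|t-t'|})$, the covariance in (ii).

Equation (9) is the FLE of a harmonic chain with damping $\gamma_e$ and spring constant $\kappa_e$ [3], and its noise obeys the fluctuation-dissipation relation. Harmonization therefore extends to substrates, provided that both constants are renormalized. Three cases show what this means.

* *Flat substrate.* Here $\gamma_e=\gamma$, which proves the predictions of Refs. [3,12] for the inertial file. If also $V_k=0$, then $\kappa_e=\bar\rho^{\,2}$ and Eq. (9) is the FLE of Ref. [2].

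* *Hard cores only.* Here $W=U$ and $\chi=\bar\rho$. As $\gamma\to\infty$, both bounds on $\gamma_e/\gamma$ tend to the Lifson–Jackson factor $\mathbb Ee^U\,\mathbb Ee^{-U}$, in agreement with Ref. [7]. The first inequality in Eq. (8) reduces to the one-particle bound of Ref. [24].

* *Substrate and interactions.* Equation (8) gives $\gamma_e>\gamma$ whenever the density profile is not flat. It also shows that $\gamma_e$ is finite. A bounded substrate therefore never changes the exponent in Eq. (1), even at commensurate filling.

## 3. From the particle dynamics to the diffusion-noise equation

We shall write the particle current as a time derivative plus a small remainder. The remainder will turn out to be a density gradient, up to an error that vanishes on time averaging. Constants $C,c>0$ do not depend on $\omega$, $\Lambda$ or $\varepsilon$.

### 3.1. Equilibrium properties and notation

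The energy $W(y,\mathbf x)$ is bounded and involves only particles within $R$ of $y$. The insertion formula [25] reads

$$\Big\langle\sum_i\Phi(x_i,\mathbf x\setminus x_i)\Big\rangle=\int\big\langle e^{-W(y,\mathbf x)}\Phi(y,\mathbf x)\big\rangle\,dy.\tag{11}$$

Whatever lies outside an interval, the particles inside are dominated by a Poisson process. Thus particle numbers have all exponential moments, and a cell of length $R$ is empty with probability at least $c$.

Successive cells form a Markov chain. Two copies can be coupled at an empty cell with probability at least $c$ per step. Hence $\mu$ is unique, and conditioning on the particles farther than $d$ from an interval changes the law inside it by at most $Ce^{-cd}$ in total variation.

We use the standard consequences of this uniform mixing [26]. Correlation coefficients decay exponentially. Centered sums of local terms with bounded moments, over a length $\ell$, have $2m$-th moments $O(\ell^m)$. Such sums are asymptotically Gaussian when their variance per unit length converges.

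The measure $\mu_\Lambda$ is $\mu$ conditioned on the two cells bordering $\Lambda$ being empty. The interaction across a wall is bounded, so as laws of the particles in $\Lambda$,

$$c\,\mu\le\mu_\Lambda\le C\mu.\tag{12}$$

Without labels, a collision is a crossing, and a reflection is a passage into the mirror image of the box. An $N$-particle file is thus a Langevin process on an $N$-torus, with a Lipschitz potential invariant under permutations and reflections. The force is bounded, so Girsanov's formula defines the process. It preserves $\mu_\Lambda$, and time reversal amounts to flipping the velocities. Its generator is

$$G=v\cdot\nabla_x-\nabla H\cdot\nabla_v-\gamma\mathcal N,\qquad\mathcal N=v\cdot\nabla_v-\nabla_v^2.$$

We write $(F,F')=\langle FF'\rangle$, with norm $\|\cdot\|$. For vector fields, which have one component per particle, $(g,g')=\langle\sum_ig_ig_i'\rangle$. The velocity average is $\Pi$, and $F$ is *configurational* if $F=\Pi F$.

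A function is *local* if it depends only on the particles in a bounded window. It is *regular* if it is also a polynomial of bounded degree in the velocities, with coefficients Lipschitz in the positions. The Lipschitz property must hold when a particle enters the window, and all bounds may grow at most exponentially with the particle number. In a box we also require evenness in the velocity of a particle touching a wall.

Itô's formula holds for regular functions by mollification. Integration by parts gives

$$(F,GF')=(\nabla_vF,\nabla_xF')-(\nabla_xF,\nabla_vF')-\gamma(\nabla_vF,\nabla_vF').\tag{13}$$

A *field* is a local function $b(\omega,\mathbf x)$ whose window and norm are bounded uniformly in $\omega$. It is regular if its regularity bounds are uniform too. Let $b_a$ be its translate to the point $a$, with the substrate translated as well. Define

$$b^\theta=\int\theta(a)\big(b_a-\langle b_a\rangle\big)\,da,\qquad[b,b']=\mathbb E\int\operatorname{Cov}(b_0,b_a')\,da,\qquad[b]^2=[b,b].$$

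For a window of length $\ell\ge1$ and $\theta(a)=\phi(\varepsilon a)$, mixing and the ergodic theorem give

$$[b]^2\le C\ell\,\mathbb E\|b\|^2,\qquad\varepsilon\|b^\theta\|^2\to[b]^2\!\int\phi^2\quad\text{almost surely}.\tag{14}$$

For translation-covariant vector fields set $[g,g']=\mathbb E\langle\sum_{0\le x_i<1}g_ig_i'\rangle$. Put $\hat\nabla f=\int\nabla f_a\,da$. By stationarity, Eq. (13) holds for regular fields with $[\cdot,\cdot]$ and $\hat\nabla$ in place of $(\cdot,\cdot)$ and $\nabla$.

Only countably many almost sure statements will be used, each on a translation-invariant set of substrates. For a periodic substrate they therefore hold at every phase.

### 3.2. Time averages

In this subsection the measure is $\mu_\Lambda$. Define

$$\|A\|_{-1,t}=\sup\big\{(F,A):F\text{ configurational},\ \|\nabla_xF\|^2+t^{-1}\|F\|^2\le1\big\}.$$

**Lemma 1.**

*(a) If $\Pi A=0$, then $\|\int_0^tA\,ds\|^2\le2t\|A\|^2/\gamma$.*

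*(b) Let $\Theta$ be smooth, with $\Theta'=O(1/\ell)$ supported in an interval of length $O(\ell)$ inside $\Lambda$, where $\ell\ge1$. Then $S(s)=\sum_i[\Theta(x_i(s))-\Theta(x_i(0))]$ satisfies*

$$\big\langle\sup_{s\le t}|S(s)|^{2m}\big\rangle\le C_m(t/\ell)^m.$$

*(c) For every square-integrable $A$ and every $t\ge1$,*

$$\Big\|\int_0^tA\,ds\Big\|^2\le Ct\big(\|A\|^2+\|A\|_{-1,t}^2\big).\tag{15}$$

*Proof.* Add Itô's formulas for the process and for its time reversal. Since $G+G^*=-2\gamma\mathcal N$, the integral $2\gamma\int_0^t\mathcal NF\,ds$ is the sum of a forward and a backward martingale. Each has quadratic variation $2\gamma\int|\nabla_vF|^2ds$.

For (a), take $F=\mathcal N^{-1}A$, by approximation, and use $\mathcal N\ge1$ on the kernel of $\Pi$. For (b), take $F=\sum_i\Theta'(x_i)v_i=\mathcal NF$ and use the Burkholder–Davis–Gundy inequality.

For (c), let $G_o=\nabla_x^2-\nabla H\cdot\nabla_x$ and solve $(t^{-1}-G_o)h=\Pi A$ on each $N$-torus. Then

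$$\|\nabla h\|^2+t^{-1}\|h\|^2=\|A\|_{-1,t}^2,\qquad\|G_oh\|\le\|A\|.$$

Since $\nabla H$ is bounded, $h$ has square-integrable second derivatives. On the simplex of ordered positions $H$ is $C^2$, and two integrations by parts give

$$\|G_oh\|^2=\|\operatorname{Hess}h\|^2+(\nabla h,\operatorname{Hess}H\,\nabla h).$$

There are no boundary terms. Each face is a flat mirror, so a smooth invariant $h$ has $\partial_\nu h=0$ and $\nabla h\cdot\nabla\partial_\nu h=0$ there. The general case follows by approximation.

By Eq. (3), $\operatorname{Hess}H\ge-\|U''\|_\infty-4\sum_k\|V_k''\|_\infty$ for every $N$. Therefore $\|\operatorname{Hess}h\|^2\le\|A\|^2+C\|\nabla h\|^2$.

For $u=\gamma h+v\cdot\nabla h$, direct computation gives

$$A=t^{-1}h-Gu+\Big[(1-\Pi)A+\sum_{i,j}(v_iv_j-\delta_{ij})\partial_i\partial_jh\Big].$$

The time integral of the first term has norm at most $\|h\|$. That of $Gu$ is an increment of $u$ minus a martingale of variance $2\gamma t\|\nabla h\|^2$. Part (a) applies to the bracket. These three bounds give Eq. (15). ∎

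### 3.3. A spatial cutoff

Let $E_a$ be the conditional expectation given the particles in $(-\infty,a]$, under $\mu$ or $\mu_\Lambda$. Let $\theta$ be smooth and zero far to the right. Assume that $\theta'$ has compact support, inside the box if there is one. Define

$$M_\theta F=-\int\theta'(a)\,E_aF\,da.\tag{16}$$

Define $\tilde M_\theta$ on vector fields in the same way, using $(\tilde E_ag)_i=\mathbf 1_{x_i\le a}E_ag_i$. Both $E_a$ and $\tilde E_a$ are increasing families of orthogonal projections. Hence $M_\theta$ and $\tilde M_\theta$ are self-adjoint, with norms at most $\|\theta\|_\infty$.

**Lemma 2.** *The operator $M_\theta$ preserves regular functions, and*

$$\nabla_vM_\theta=\tilde M_\theta\nabla_v,\qquad\nabla_xM_\theta=\tilde M_\theta\nabla_x+\Gamma,\qquad\|\Gamma F\|\le C\|\theta'\|_\infty\|F\|.\tag{17}$$

*In a box,*

$$\|GM_\theta F-M_\theta GF\|\le C\|\theta'\|_\infty\big(\|F\|+\|\nabla_vF\|\big).\tag{18}$$

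*Proof.* Locality follows from the Markov property. The function $E_aF$ is Lipschitz in $x_i$ except for a jump at $x_i=a$, which the integral over $a$ smooths out. For $x_i<a$,

$$\partial_iE_aF=E_a\partial_iF-\operatorname{Cov}_a(F,\partial_iH),$$

where $\operatorname{Cov}_a$ is the conditional covariance. This gives the identities in Eq. (17), with

$$(\Gamma F)_i=\theta'(x_i)\big(E_{x_i}F-E_{x_i-}F\big)+\int_{x_i}^\infty\theta'(a)\operatorname{Cov}_a(F,\partial_iH)\,da.\tag{19}$$

The first term contains the jumps of the martingale $a\mapsto E_aF$. Their squares have expected sum at most $\|F\|^2$.

In the second term the covariance vanishes unless $a-x_i<R$ and $i$ is among the last $p$ particles before $a$. The force $\partial_iH$ is bounded and is determined by the particles up to $a+R$. Thus

$$\big\langle\sup_i|\operatorname{Cov}_a(F,\partial_iH)|^2\big\rangle\le C\big(\|E_{a+R}F\|^2-\|E_aF\|^2\big).$$

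The integral of the right side over $a$ is at most $CR\|F\|^2$. The Cauchy–Schwarz inequality now gives the bound in Eq. (17).

Inserting Eq. (17) into Eq. (13) yields

$$(F',GM_\theta F-M_\theta GF)=(\nabla_vF',\Gamma F)+(\Gamma F',\nabla_vF).$$

The last term is controlled by Eq. (17). Gaussian integration by parts bounds the other by $\|F'\|(\|\Gamma F\|+\|\nabla_v\Gamma F\|)$.

To estimate $\nabla_v\Gamma F$, number the particles from the left wall. Then $\partial_{v_j}E_aF=\mathbf 1_{x_j\le a}E_a\partial_{v_j}F$. Differentiating Eq. (19) therefore produces the same jumps and covariances for $\partial_{v_j}F$, restricted to $a>x_j$. It also produces the single term $\theta'(x_j)E_{x_j}\partial_{v_j}F$, which is controlled by optional stopping. The previous estimates give $\|\partial_{v_j}\Gamma F\|\le C\|\theta'\|_\infty\|\partial_{v_j}F\|$. Summing the squares over $j$ proves Eq. (18). ∎

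We also need a two-sided cutoff $K_\ell$, for $\ell>R$. First apply $M_\theta$, with $\theta$ falling from 1 to 0 on $[\ell,2\ell]$ and $|\theta'|\le C/\ell$. Then apply its mirror image on $[-2\ell,-\ell]$, conditioning on the particles to the right.

By the Markov property, $K_\ell F$ depends only on the particles in $[-2\ell,2\ell]$. If $A$ depends only on those in $[-\ell,\ell]$, then $(K_\ell F,A)=(F,A)$.

### 3.4. Correcting the current

**Lemma 3.** *For each $\delta>0$ there are a weight $w\in C_c^\infty$ with $\int w=1$, a regular field $f$, and a covariant vector field $g$ with the following properties. Set*

$$j=\sum_iw(x_i)v_i,\qquad r=j+Gf.$$

*Then $[r]\le\delta$, $[g]\le\delta$ and $[\hat\nabla_vf]\le C$, with $C$ independent of $\delta$. For almost every $\omega$, every regular configurational function $h$ satisfies*

$$\int(h,r_a)\,da=(\nabla_xh,g).\tag{20}$$

*Proof.* We solve a resolvent equation in a box, cut the solution off, and then average over box sizes.

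*Solution in a box.* Take the box $[-4\ell,4\ell]$. Let $\mathcal P$ consist of the functions that vanish for large $N$ and, on each $N$-torus, are invariant trigonometric polynomials in $x$ and polynomials in $v$. We claim that $(\lambda-G)\mathcal P$ is dense for every $\lambda>0$.

For $H=0$, each Fourier mode carries the operator $ik\cdot v-\gamma\mathcal N$. The claim then holds because $k\cdot v$ has relative bound zero with respect to $\mathcal N$. At fixed $N$, the force term has relative bound zero with respect to this free generator $G_{\rm free}$, since $\gamma\|\nabla_vu\|^2\le\|u\|\|G_{\rm free}u\|$. This proves density for large $\lambda$. The free and Gibbs norms are equivalent at fixed $N$, and $G$ is dissipative in the latter. Density follows for all $\lambda>0$.

We may thus choose $u\in\mathcal P$ with $\|(\ell^{-1}-G)u-J\|<1$, where $J=\sum_iv_i$. The restrictions of the substrates to the box are precompact in $C^1$. Finitely many such $u$ therefore serve all $\omega$, and we select one measurably. Equation (13) gives

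$$\ell^{-1}\|u\|^2+\gamma\|\nabla_vu\|^2\le\langle N\rangle^{1/2}\|\nabla_vu\|+\|u\|.$$

Hence $\|u\|\le C\ell$, $\|\nabla_vu\|\le C\sqrt\ell$ and $\|J+Gu\|\le C$.

*Cutoff.* Build $K_\ell$ from the box measure. The velocities are independent and centered, so $K_\ell J=\sum_i\beta(x_i)v_i$, where $\beta$ is the product of the two cutoff profiles. Two applications of Eq. (18) give $\|K_\ell J+GK_\ell u\|\le C$.

Set $f_\ell=K_\ell u/\int\beta$ and $w_\ell=\beta/\int\beta$. These do not involve the walls, so they define fields on the whole line. By Eq. (12), $\|r_\ell\|\le C/\ell$ and $\|\nabla_vf_\ell\|^2\le C/\ell$ under $\mu$. Equation (14) and the Cauchy–Schwarz inequality give

$$[r_\ell]^2\le C/\ell,\qquad[\hat\nabla_vf_\ell]^2\le4\ell\,\mathbb E\|\nabla_vf_\ell\|^2\le C.$$

*Convex combinations.* For each regular configurational field $h$, Eq. (13) gives $[h,r_\ell]=-[\hat\nabla_xh,\hat\nabla_vf_\ell]$. Let $g_\ell$ be the orthogonal projection of $-\hat\nabla_vf_\ell$ onto the closure of these gradients $\hat\nabla_xh$.

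The $g_\ell$ are bounded, and $[\hat\nabla_xh,g_\ell]=[h,r_\ell]\to0$. They therefore tend weakly to zero. By Mazur's lemma, a finite convex combination with arbitrarily large indices has norm at most $\delta$. The same combination defines $w$, $f$ and $r$.

Finally, apply $[h,r]=[\hat\nabla_xh,g]$ to $\alpha(\omega)h(\mathbf x)$, with $\alpha$ bounded and arbitrary. This proves Eq. (20) almost surely for each fixed $h$. On any window both sides are continuous in $\|\nabla h\|$, because the left side equals $-(\nabla_xh,\hat\nabla_vf)$. A countable family of $h$, dense for a dominating Poisson measure, then gives a single null set. ∎

### 3.5. Fick's law

Let $n=\sum_iw(x_i)$ be the smeared density. Then $[n]^2=\chi$ and $Gn^\theta=j^{\theta'}$.

From now on $\theta(a)=\phi(\varepsilon a)$, with $\phi$ supported in $(-B,B)$. Under $\mu$, define

$$\|A\|_*=\sup\big\{(F,A):\|\nabla_xF\|^2+\varepsilon^2\|F\|^2\le1\big\},$$

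where $F$ is regular and configurational, with window $I_\varepsilon=[-2B/\varepsilon,2B/\varepsilon]$. Note that $\|A\|_*\le\|A\|/\varepsilon$.

The next lemma says that a field uncorrelated with the particle number is negligible.

**Lemma 4.** *We have $\chi>0$. If a configurational field $b$ has $[b,n]=0$, then $\varepsilon^{3/2}\|b^\theta\|_*\to0$ almost surely.*

*Proof.* Let $q(y,\mathbf x)$ be bounded, local in $\mathbf x$ and compactly supported in $y$. It may depend on $\omega$. Define

$$\mathcal I(q)=\sum_i(e^Wq)(x_i,\mathbf x\setminus x_i)-\int q(y,\mathbf x)\,dy.$$

With $\Delta_yF=F(\mathbf x\cup y)-F(\mathbf x)$, Eq. (11) becomes

$$(F,\mathcal I(q))=\int\langle q(y)\,\Delta_yF\rangle\,dy.\tag{21}$$

In particular $[\mathcal I(q),n]=\mathbb E\langle\hat q\rangle$, where $\hat q=\int q\,dy$. The choice $q=\mathbf 1_{[0,1]}(y)$ shows that $[n]\ne0$, so $\chi>0$.

Using Eq. (11) twice gives

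$$\begin{aligned}\|\mathcal I(q)\|^2={}&\int\langle e^Wq^2\rangle\,dy+\iint\langle\Delta_zq(y)\,\Delta_yq(z)\rangle\,dy\,dz\\&+\iint\big\langle(e^{\Delta_zW(y)}-1)\,q(y,\mathbf x\cup z)\,q(z,\mathbf x\cup y)\big\rangle\,dy\,dz.\end{aligned}$$

The last integrand vanishes for $|y-z|>R$. Hence

$$\|\mathcal I(q)\|^2\le C\int\langle q^2\rangle\,dy+C\iint\langle(\Delta_zq(y))^2\rangle\,dy\,dz.\tag{22}$$

We next show that fields $\mathcal I(q)$ approximate $b$ in the seminorm $[\cdot]$. Take a large interval $I$ centered on the window of $b$. Subtract from $b$ its conditional expectation given the particles outside $I$, and call the result $b'$. By mixing and Eq. (14), $[b-b']$ is as small as desired.

Work in $L^2(\mathbb E\mu)$, with functions of $\omega$ and of the particles within $R$ of $I$. Suppose $F$ is orthogonal to every $\mathcal I(q)$ with $q$ supported in $y\in I$. By Eq. (21), $\Delta_yF=0$ for almost every $y\in I$. So $F$ does not depend on the particles in $I$, and it is orthogonal to $b'$. Thus $b'$ lies in the closure of the $\mathcal I(q)$, and Eq. (14) gives the approximation.

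Since $[b,n]=0$, subtracting a small multiple of $\mathbf 1_{[0,1]}$ from $q$ arranges $\mathbb E\langle\hat q\rangle=0$. By Eq. (14) and $\|A\|_*\le\|A\|/\varepsilon$, it suffices to prove the lemma for such an $\mathcal I(q)$.

In the expression

$$(F,\mathcal I(q)^\theta)=\iint\theta(a)\langle q_a(y)\Delta_yF\rangle\,dy\,da,$$

replace $\Delta_yF$ by its average over $y\in[a,a+\ell]$. By Eq. (11), $\int\langle|\partial_y\Delta_yF|^2\rangle dy\le C\|\nabla_xF\|^2$. The error is therefore at most $C_\ell\,\varepsilon^{-1/2}\|\nabla_xF\|$. What remains is $(F,\mathcal I(q'))$, where

$$q'(y)=\frac1\ell\int_{y-\ell}^y\theta(a)\,\hat q_a\,da.$$

Here $|\Delta_zq'(y)|\le C/\ell$, and it vanishes for $|y-z|>\ell+C$. Equation (22) and the ergodic theorem give

$$\limsup_{\varepsilon\to0}\varepsilon^3\|\mathcal I(q)^\theta\|_*^2\le C\,\mathbb E\Big\langle\Big(\frac1\ell\int_0^\ell\hat q_a\,da\Big)^2\Big\rangle+\frac C\ell.$$

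The right side tends to zero as $\ell\to\infty$, by mixing and ergodicity. ∎

**Lemma 5.** *For the remainder $r$ of Lemma 3 there is a nonrandom $D_\delta$ such that, almost surely,*

$$\limsup_{\varepsilon\to0}\sqrt\varepsilon\,\big\|r^\theta-D_\delta\,n^{\theta'}\big\|_*\le C_\phi\,\delta.\tag{23}$$

*Proof.* Define

$$b_s=\int\big(E_s\Pi r_a-\mathbf 1_{a<s}\Pi r_a\big)\,da.$$

The integrand vanishes far to the left of $s$. It decays exponentially to the right, because $\langle r_a\rangle=0$. By the Markov property, $b$ is a centered configurational field. Integration against $\theta'(s)$ gives the exact identity

$$\Pi r^\theta-b^{\theta'}=\int M_\theta\Pi r_a\,da.$$

For $F$ as in the definition of $\|\cdot\|_*$, self-adjointness and Eq. (20) yield

$$(F,r^\theta-b^{\theta'})=(\nabla_xM_\theta F,g).$$

By Eq. (17), $\|\nabla_xM_\theta F\|\le C_\phi$. This gradient involves only particles in $I_\varepsilon$. The ergodic theorem gives

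$$\varepsilon\Big\langle\sum_{x_i\in I_\varepsilon}g_i^2\Big\rangle\to4B[g]^2\le4B\delta^2.$$

This proves Eq. (23) with $b$ in place of $D_\delta n$. Now set $D_\delta=[b,n]/\chi$ and apply Lemma 4 to $b-D_\delta n$, recalling that $\theta'(a)=\varepsilon\phi'(\varepsilon a)$. ∎

We must transfer this estimate to the box. Given a smooth configurational $F$ on $\Lambda$, multiply it by the indicator that the two bordering cells are empty. Then apply the cutoff $K_{B/\varepsilon}$ built from $\mu$.

Each component of Eq. (17) differentiates $F$ only with respect to the same particle, so the indicator is never differentiated. The result has gradient norm at most $C(\|\nabla F\|+\varepsilon\|F\|)$. Consequently, for $A$ with window $[-B/\varepsilon,B/\varepsilon]$,

$$\|A\|_{-1,s}\le C(1+\varepsilon^2s)^{1/2}\|A\|_*.$$

Combine this with Eqs. (14), (15), (23) and $[r]\le\delta$. Uniformly for $1\le s\le T/\varepsilon^2$,

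$$\Big\|\int_0^s\big(r^\theta-D_\delta n^{\theta'}\big)\,ds'\Big\|^2\le C_{\phi,T}\,\frac s\varepsilon\,\big(\delta^2+o(1)\big).\tag{24}$$

Here $o(1)$ refers to $\varepsilon\to0$ at fixed $\delta$.

### 3.6. The limiting equation

The corrected density $Z=n^\theta+f^{\theta'}$ obeys $GZ=r^{\theta'}$. Also, $\sqrt\varepsilon Z$ differs from $Y^\varepsilon(\phi)$ by a term of vanishing norm. Itô's formula and Eq. (24), applied to $\phi'$, give

$$Y^\varepsilon_t(\phi)-Y^\varepsilon_0(\phi)-D_\delta\int_0^tY^\varepsilon_s(\phi'')\,ds=\mathcal M^\varepsilon_t+\text{error}.\tag{25}$$

The error has norm at most $C_{\phi,T}\delta+o(1)$. The continuous martingale $\mathcal M^\varepsilon$ has quadratic variation

$$2\gamma\varepsilon\int_0^{t/\varepsilon^2}|\nabla_vf^{\theta'}|^2ds\;\longrightarrow\;2\sigma_\delta\,t\int\phi'^2,\qquad\sigma_\delta=\gamma[\hat\nabla_vf]^2\le C.\tag{26}$$

This convergence holds in mean, by the spatial law of large numbers and stationarity in time.

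Lemma 1(b) gives $\langle|Y_t^\varepsilon(\phi)-Y_s^\varepsilon(\phi)|^4\rangle\le C|t-s|^2$, and hence tightness. Let $Y$ be a limit point for a countable dense set of test functions. It extends to all $\phi\in L^2$, since $\|Y_t^\varepsilon(\phi)\|^2\le C\int\phi^2$. By the static central limit theorem, each $Y_t$ is white noise of intensity $\chi$.

For small $t$ and nonzero $\phi$, continuity shows that $\int_0^tY_s(\phi'')ds$ has nonzero norm. Equation (25) then bounds $D_\delta$ uniformly in $\delta$. Choose a nonrandom sequence $\delta\to0$ along which $D_\delta\to D$ and $\sigma_\delta\to\sigma$.

Set $\mathcal M_t=Y_t(\phi)-Y_0(\phi)-D\int_0^tY_s(\phi'')ds$. Let $\Psi$ be a bounded continuous function of the field up to time $s<t$. Apply the martingale central limit theorem to Eqs. (25) and (26), and then let $\delta\to0$. The result is

$$\big\langle\Psi\,e^{i(\mathcal M_t-\mathcal M_s)}\big\rangle=\langle\Psi\rangle\,e^{-\sigma(t-s)\int\phi'^2}.$$

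This holds for every $\phi$. So $\mathcal M$ is a Brownian motion of variance $2\sigma t\int\phi'^2$ in the filtration of $Y$. This linear martingale problem has a unique solution for a given initial law [16,27], namely the solution of Eq. (5).

Finally, Itô's formula and the constancy of $\langle Y_t(\phi)^2\rangle$ force $D\chi=\sigma$. This proves (i), apart from the positivity of $\sigma$, which comes next.

## 4. From the density fluctuations to the tagged particle

### 4.1. The effective damping

*Lower bound on $\sigma$.* Write $W_i=W(x_i,\mathbf x\setminus x_i)$. Fix $w_0\in C_c^\infty$ with $\int w_0=1$, and consider the regular field

$$\psi=\sum_iw_0(x_i)\,e^{W_i}v_i.$$

By Eq. (11), $[\psi,j]=1$. The same formula, with a Maxwellian velocity for the inserted particle, gives

$$[\hat\nabla_v\psi,\hat\nabla_xf]=\mathbb E\int\langle\partial_yf(\mathbf x\cup y)\rangle\,dy=0.$$

Equation (13) therefore reduces to

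$$1-[\psi,r]=[\hat\nabla_x\psi+\gamma\hat\nabla_v\psi,\hat\nabla_vf].$$

The first factor on the right has squared norm $\mathbb E\langle e^W(|\nabla W|^2+\gamma^2)\rangle$. The second has squared norm $\sigma_\delta/\gamma$. The Cauchy–Schwarz inequality and the limit $\delta\to0$ prove the second inequality in Eq. (8). In particular $\sigma>0$.

If $U$ is constant, we may replace $e^{W_i}$ by 1, since translation invariance gives $\langle\sum_i\partial_if\rangle=0$. The same argument then yields $\sigma\ge\bar\rho/\gamma$.

*Upper bound on $\sigma$.* For a regular configurational field $h$, let $Z=n^\theta+h^{\theta'}$. Its time derivative $v\cdot\nabla_xZ$ has zero velocity average. Lemma 1(a) gives, in the limit,

$$\langle[Y_t(\phi)-Y_0(\phi)]^2\rangle\le\frac{2t}\gamma\,[1+\hat\nabla_xh]^2\int\phi'^2.$$

By Eq. (5), the left side is $2\sigma t\int\phi'^2+o(t)$ as $t\to0$. Hence

$$\sigma\le\sigma_o:=\gamma^{-1}\inf_h\,[1+\hat\nabla_xh]^2.\tag{27}$$

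Take $h=\sum_iw_0(x_i)k(x_i)$, where $k$ is a bounded stationary function of the substrate with bounded derivative. The squared norm becomes $\mathbb E[\rho(0)(1+k'(0))^2]$. By ergodicity, the variables $k'(0)$ are dense among the centered square-integrable ones. The infimum over $k$ is therefore $1/\mathbb E[1/\rho(0)]$. This completes Eq. (8) and gives $\sigma=\bar\rho/\gamma$ on a flat substrate.

*Green–Kubo formula.* Integrate $j^\theta=r^\theta-Gf^\theta$ over a fixed time $t\ge1$, multiply by $\sqrt\varepsilon$, and let $\varepsilon\to0$. The smearing by $w$ and the term $n^{\theta'}$ in Eq. (24) then drop out.

By Eq. (24), the $r$ term has norm at most $C\delta\sqrt t$. The increment of $f^\theta$ is bounded independently of $t$. The martingale has variance $2\sigma_\delta t\int\phi^2$. Letting $t\to\infty$ and then $\delta\to0$ proves Eq. (7), and with it (iii).

### 4.2. Current and displacement

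Let $Q(t)$ be the net number of particles that cross the origin from left to right up to time $t$. Let $\Theta$ rise smoothly from 0 to 1 on $[0,1]$, and set $\phi_\ell(y)=\mathbf 1_{y>0}-\Theta(y/\ell)$. Then

$$Q(t)=\sum_i\big[\phi_\ell(x_i(t))-\phi_\ell(x_i(0))\big]+S(t),\tag{28}$$

where $S$ is the quantity in Lemma 1(b) for $\Theta(\cdot/\ell)$.

Take $\ell=B/\varepsilon$. Then $\sqrt\varepsilon\,Q(t/\varepsilon^2)$ equals $Y^\varepsilon_t(\phi_B)-Y^\varepsilon_0(\phi_B)$ up to a mean square error $Ct/B$. Let $\varepsilon\to0$ and then $B\to\infty$. The finite-dimensional limits are centered Gaussian, with stationary increments and variance

$$\lim_{B\to\infty}2\chi\int\frac{dk}{2\pi}|\hat\phi_B(k)|^2\big(1-e^{-Dk^2t}\big)=2\chi\int\frac{dk}{2\pi}\frac{1-e^{-Dk^2t}}{k^2}=2\sqrt{\frac{\chi\sigma t}\pi}.\tag{29}$$

Here we used $|\hat\phi_B(k)|\le2/|k|$ and $|\hat\phi_B(k)|\to1/|k|$.

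For tightness, take $\ell=\sqrt t$ in Eq. (28). The static moment bound and Lemma 1(b) give

$$\langle Q(t)^{2m}\rangle\le C_mt^{m/2},\qquad1\le t\le T/\varepsilon^2.\tag{30}$$

Moreover, $\sup_{s\le1}|Q(s)|$ has bounded moments of all orders. To see this, take $\ell=1$, dominate $\phi_1$ by a smooth bump, and apply Lemma 1(b) to the bump. The same holds for the current through any other point in the bulk.

Kolmogorov's criterion applies to the linear interpolation of $Q$ between integer times. A union bound shows that the interpolation error is $o(\varepsilon^{-1/2})$ in probability. Thus $\sqrt\varepsilon\,Q(t/\varepsilon^2)$ converges as a path to fractional Brownian motion.

Because the order is preserved, the signed number of particles between the origin and $x_0(t)$ equals $Q(t)$ to within one. It remains to convert this number into a length.

Fix $y>0$ and $\alpha>0$. At any given time, the static moment bounds and the ergodic theorem give, for small $\varepsilon$,

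$$\operatorname{Prob}\Big(\big|\sqrt\varepsilon\,N_{[0,y/\sqrt\varepsilon]}-\bar\rho y\big|>\alpha\Big)\le C_{m,y,\alpha}\,\varepsilon^{m/2}.$$

For $m>4$, a union bound covers all integer times up to $T/\varepsilon^2$. The unit-time current bound covers the times in between. Monotonicity makes the convergence locally uniform in $y$, and negative $y$ is treated in the same way. Hence

$$\sup_{t\le T/\varepsilon^2}\sqrt\varepsilon\,\big|\bar\rho\,x_0(t)-Q(t)\big|\to0\quad\text{in probability}.\tag{31}$$

Finally, $|x_0(t)|>y$ requires either $|Q(t)|\ge\bar\rho y/2-1$, or at most $\bar\rho y/2$ particles in one of $[0,y]$ and $[-y,0]$. For large $y$, its probability is therefore at most $C_m(t^{m/2}y^{-2m}+y^{-m})$. This gives convergence of all moments. Equations (29) and (31) complete the proof of (ii). ∎

### 4.3. The overdamped file

Parts (i) and (ii) also hold for the overdamped generator $G=G_o/\gamma$, with $\sigma$ equal to the variational constant $\sigma_o$ of Eq. (27). Three changes are needed.

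* *Time averages.* Equation (15) holds without the term $\|A\|^2$, directly from $A=t^{-1}h-G_oh$ and Itô's formula. In Lemma 1(b), $S$ is half the difference of a forward and a backward martingale.

* *Corrector.* Take $j=\gamma^{-1}\sum_i[w'(x_i)-w(x_i)\partial_iH]$, so that again $Gn^\theta=j^{\theta'}$. Choose a configurational $f$ with $[1+\hat\nabla_xf]^2$ within $\gamma^2\delta^2$ of its infimum. By mollifying all positions, we may take it smooth. Equation (20) holds with $g$ the projection of $-\gamma^{-1}(1+\hat\nabla_xf)$ onto the gradients. Pythagoras' theorem gives $[g]\le\delta$. Smallness of $[r]$ is no longer needed.

* *Noise strength.* Equation (26) now gives $\sigma_\delta=\gamma^{-1}[1+\hat\nabla_xf]^2\to\sigma_o$. The vector field $(e^{W_i})$ has scalar product 1 with every $1+\hat\nabla_xf$. Hence $1/\sigma_o\le\gamma\,\mathbb E\langle e^W\rangle<\infty$.

Lemmas 4 and 5 and the remaining steps are unchanged. By Eq. (27), inertia never increases the long-time mean square displacement.

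## 5. Conclusions

An interacting single file on a bounded ergodic substrate obeys the diffusion-noise equation at large scales, and its tagged particle obeys the fractional Langevin equation. This answers the substrate question of Ref. [2] for the model of Eqs. (2) and (3), with or without inertia. The substrate enters through two constants. The stiffness is fixed by the thermal number fluctuations. The damping is fixed by the collective current and is bounded by Eq. (8).

The result concerns the long-time limit in equilibrium. It gives no rate of convergence and does not describe the crossover from the ballistic regime. Rods of finite length and singular or long-range forces are not covered, because the proof uses a bounded and local insertion energy.
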